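\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Blow-up beyond the degree $1/3$]{Blow-up in finite time for the dyadic
model beyond the dissipation degree $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheskidov proved that the dyadic model of the Navier--Stokes equations blows up
when the dissipation degree $\alpha$ is below $1/3$, and Zhang showed that this
range is optimal for shell ratios $\lambda>2^{3/2}$. We prove that it is not
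optimal in general. For an open set of ratios accumulating at $1$, a blow-up from
nonnegative, finitely supported data occurs for every
$\alpha\le 1/3+\exp(-1/(2\ln\lambda))$. No force is needed, and the solution
becomes unbounded in a Sobolev norm of order less than Onsager's $1/3$.
\end{abstract}
\maketitle

\section{Introduction}

How much dissipation it takes to stop an energy cascade is a basic question about
the Navier--Stokes equations and their models. We consider it for the dyadic model
\begin{equation}\label{model}
\frac{d}{dt}u_n+\nu\lambda^{2\alpha n}u_n-\lambda^nu_{n-1}^2
+\lambda^{n+1}u_nu_{n+1}=g_n,\qquad n\ge1,
\end{equation}
with $u_0=0$, shell ratio $\lambda>1$, and dissipation degree $\alpha>0$. A
solution is an $l^2$-valued function whose components are $C^1$ and satisfy
\eqref{model}. The norm of $H^s$ is $\|u\|_s=(\sum\lambda^{2sn}u_n^2)^{1/2}$, and a
solution is strong as long as $\|u\|_\alpha$ stays bounded.

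Katz and Pavlovi\'c \cite{KP} found a blow-up for $\alpha<1/4$. Cheskidov \cite{C}
extended the range to $\alpha<1/3$: for large nonnegative data,
$\|u\|_{s}^3$ with $s>1/3$ is not locally integrable. He also proved global
regularity for $\alpha\ge1/2$. Later progress came from the side of regularity,
for nonnegative data and $g=0$. Barbato, Morandin, and Romito \cite{BMR} treated
$\alpha\ge2/5$ with $\lambda^\alpha=2$. Recently Zhang \cite{Z} proved that smooth
data remain smooth if $\alpha\ge1/3$ and $4\alpha-1>\ln2/(2\ln\lambda)$. Thus $1/3$
is the exact threshold for $\lambda>2^{3/2}$. This agrees with the conjecture in
\cite{CDF} that singularities of the model are never worse than the Onsager
scaling $u_n\sim\lambda^{-n/3}$. To our knowledge, blow-up with stronger
dissipation has been proved or announced only for other nonlinearities
\cite{T,P,CDP}.

Our goal is to show that neither the threshold $1/3$ nor the Onsager bound holds
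for all shell ratios. Let
\[
\eta(\lambda)=\exp\big(-1/(2\ln\lambda)\big).
\]
In Theorem~\ref{t:main} we find an open set of $\lambda$, accumulating at $1$, such
that for every $\nu\ge0$ and every $\alpha\le1/3+\eta(\lambda)$ some nonnegative,
finitely supported datum leads to
\[
\sup_n\lambda^{(1/3-\eta(\lambda))n}u_n(t)\to\infty\qquad\text{as }t\to T-,
\qquad T<\infty .
\]

The solution is asymptotically self-similar. Self-similar blow-up in shell models
was studied numerically, as a traveling wave in renormalized variables, by Dombre
and Gilson \cite{DG} and Mailybaev \cite{M}. For shocks in the continuum limit
$\lambda\to1$, see \cite{ABJO}. In this limit our profiles converge to a front of
the lattice $\dot w_n=w_{n-1}^2-w_nw_{n+1}$, and their exponent tends to $1/3$. The
front has an oscillating wake. We show that the wake produces an exponentially
small correction to the exponent, which takes both signs for $\lambda$ arbitrarily
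close to $1$.

The paper is organized in the following way. In Section~\ref{s:ss} we derive the
profile equation and solve the adjoint of its linearization. In
Section~\ref{s:fs} we set up a fixed point problem. The key estimate there uses
the cancellation under the weight $2^{-n}$ found in \cite{BFM} and also used in
\cite{BMR,Z}. In Section~\ref{s:ap} we obtain fronts by the Leray--Schauder degree
(see \cite{D}), and in Section~\ref{s:osc} we study their wakes. In
Section~\ref{s:prof} we find profiles that are more singular than the Onsager
scaling, and in Section~\ref{s:bu} we restore the viscosity and truncate the data.

Several questions remain. We do not exhibit an explicit ratio, and we say nothing
about $\lambda=2$. Unlike \cite{C}, we obtain a blow-up for particular data rather
than for all large data. The exact threshold for the ratios found here is not
determined.

\section{Self-similar solutions of the dyadic model}\label{s:ss}

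We write $f_\pm(x)=f(x\pm1)$. In Sections~\ref{s:ss}--\ref{s:prof}, constants $C$
do not depend on the small parameter $\e$.

\begin{definition}
Let $0<\e<0.1$, $c>0$, $\delta>-1$, and $p(x)=ce^{\e x}$. A profile is a $C^1$
solution of
\begin{equation}\label{prof}
pU'=U_+^2-(1+\delta)UU_-,\qquad U(\infty)=1,\qquad
U(x)=O(e^{0.3x})\text{ as }x\to-\infty .
\end{equation}
\end{definition}

Profiles are positive. Indeed, an integrating factor represents $U(x)$ as an
integral of $U_+^2$ over $(-\infty,x)$ with a positive kernel. So $U\ge0$, and
$U(x)=0$ would force $U=0$ on $(-\infty,x+1]$, and then everywhere.

To a profile we attach the numbers
\begin{equation}\label{lam}
q=e^\e,\qquad \lambda^2=q^3/(1+\delta).
\end{equation}
Let $x(t)=-\e^{-1}\ln(c\e(1-t))$, so that $\dot x=p(x)$. Then
\begin{equation}\label{abar}
\bar a_n(t)=\lambda^{-2}q^{n+2}U(x(t)-n),\qquad n\in\Z,\quad t<1,
\end{equation}
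solves $\dot a_n=\lambda^2a_{n-1}^2-a_na_{n+1}$. This is the inviscid, unforced
model in the variables $a_n=\lambda^nu_n$. The Onsager scaling corresponds to
$\delta=0$, and we look for profiles with $\delta>0$.

With $v=U-1$, equation \eqref{prof} reads
\begin{equation}\label{veq}
Lv=N(v)-\delta UU_-,\qquad Lv:=pv'-2v_++v+v_-,\qquad N(v):=v_+^2-vv_- .
\end{equation}
For $\e=0$ we have $Le^{-kx}=k(h(k)-c)e^{-kx}$, where
\[
h(k)=\frac{(1-e^{-k})(2+e^k)}{k}=\int_0^1(e^{kt}+2e^{-kt})\,dt .
\]
We always write $k=\sigma+iy$, $A=e^\sigma+2e^{-\sigma}$, and
$B=e^\sigma-2e^{-\sigma}$, so that
\begin{equation}\label{kh}
kh(k)=1+B\cos y+iA\sin y .
\end{equation}
On the real line $h$ is convex, $h\ge2\sqrt2$, and $h\le3$ on $[0,\ln2]$. Also
$|h(k)|\le h(\sigma)$.

\begin{lemma}\label{l:h}
If $0.49\le\sigma\le0.5$, then $\im h(\sigma+iy)<0$ for $y>0$. If
$0.53\le\sigma\le0.55$, this function has exactly one zero $y>0$, and its
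derivative there is negative. In the strip $0<\sigma\le2.4$ the equation $h=2$ has
exactly two roots $\kappa,\bar\kappa$. They are simple, $0.53<\re\kappa<0.55$, and
$\omega:=\im\kappa\in(0,\pi)$.
\end{lemma}

\begin{proof}
For $\sigma=0.5,\ 0.53,\ 0.55$, the pairs $(A,B)$ are, to four decimals,
\[
(2.8618,\,0.4357),\qquad(2.8761,\,0.5217),\qquad(2.8872,\,0.5794).
\]
Since $\sigma^2h'(\sigma)=\sigma A-1-B$, we get $h'(0.5)<0<h'(0.53)$. Let
$0.49\le\sigma\le0.55$. The function
\[
|k|^2\im h=\sigma A\sin y-y(1+B\cos y)
\]
is negative for $y\ge\pi$. For $0<y<\pi$, the series of $y/\sin y$ and $y\cot y$
show that it equals $\sin y$ times
\[
\sigma^2h'(\sigma)-\sum_{j\ge1}2\zeta(2j)\,(1-2^{1-2j}-B)\,(y/\pi)^{2j}.
\]
This expression is negative if $\sigma\le0.5$. It is strictly concave in $y^2$ and
tends to $-\infty$ as $y\to\pi$. If $\sigma\ge0.53$, it is positive at $y=0$. This
proves the first two claims.

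At the zero, $h=A\sin y/y$. For $\sigma=0.53$ we have $\im h<0$ at $y=1.4$, so at
the zero $h>A\sin(1.4)/1.4>2$. For $\sigma=0.55$ we have $\im h>0$ at $y=\pi/2$, so
at the zero $h<2A/\pi<2$. By continuity, $\kappa$ exists.

A root in the strip is not real. If $y>0$, then $2y=A\sin y$ with $A<4\pi$. This
determines $y=y(\sigma)\in(0,\pi)$, and $y'(\sigma)$ has the sign of $A'=B$.
Moreover, $A\cos y=2y\cot y<2$. The remaining equation is
$2\sigma-1-B\cos y(\sigma)=0$, and its left side has derivative
$2-A\cos y+By'\sin y>0$. So the root is unique. It is simple because
$\re(kh-2k)'=A\cos y-2<0$.
\end{proof}

Fix $c_0\in(0,0.01)$ so small that for $|c-2|\le c_0$ the root $\kappa$ continues
to a root $\kappa_c$ of $h=c$ with $0.53<\re\kappa_c<0.55$.

\begin{lemma}\label{l:adj}
For $|c-2|\le c_0$ and small $\e>0$, there is a smooth real function $\Phi$ with
$(p\Phi)'=\Phi_++\Phi-2\Phi_-$ and $\int_\R\Phi=1$, such that
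\begin{equation}\label{phi1}
|\Phi(x)|\le Ce^{-\e x},\qquad |\Phi(x)|\le Ce^{-0.17/\e+\sigma_\e x}
\end{equation}
for some $\sigma_\e\in[0.49,0.5]$. Moreover, there are $R(\e,c)\ge e^{-0.23/\e}$
and a continuous real function $\psi(\e,c)$ such that
\begin{equation}\label{phi2}
|\Phi(x)|\le CRe^{x\re\kappa_c},\qquad
\Phi(x)=R\big(\re e^{i\psi+\kappa_cx}+o(1)\big)\quad\text{as }\e\to0,
\end{equation}
uniformly in $c$, the second formula locally uniformly in $x$. Finally,
$\e\psi\to\psi_0<0$ as $(\e,c)\to(0,2)$.
\end{lemma}

\begin{proof}
For $0<\sigma<\ln2$ let
\[
M(k)=\Big(\frac{c\e}2\Big)^{k/\e}\Gamma\Big(1+\frac k\e\Big)
\exp\sum_{j\ge1}\frac1j\Big(\frac{(-e^k/2)^j}{1-e^{-j\e}}
-\frac{e^{-jk}}{e^{j\e}-1}\Big).
\]
Summing the logarithmic series gives
\begin{equation}\label{rec}
cM(k-\e)=h(k)M(k).
\end{equation}
This extends $M$ holomorphically to $\sigma<\ln2$. The function $M$ is positive on
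the real axis and decays exponentially on vertical lines, locally uniformly in
$\sigma$. Hence
\[
\Phi(x)=\frac1{2\pi M(0)}\int_\R M(\sigma+iy)e^{(\sigma+iy)x}\,dy
\]
is real and independent of $\sigma<\ln2$. It solves the equation by \eqref{rec},
and $\int\Phi=1$ by Fourier inversion.

For $0.49\le\sigma\le0.55$, Stirling's formula and expansion in $j\e$ give,
uniformly in $y$,
\[
M(k)=(k/\e)^{1/2}\exp\big(S(k)/\e+S_1(k)+O(\e)\big),\qquad S'=\ln(c/h).
\]
Here $S,S_1$ are holomorphic, real on the real axis, and independent of $\e$, and
$S_1$ is bounded. We have $\partial_y\re S=\arg h$. Since $kh$ is bounded and
$\re(kh)>0.4$, the argument of $h$ has the sign of $\im h$, and it is less than a
negative constant for large $y$.

Let $n=\lfloor1/(2\e)\rfloor$ and $\sigma_\e=n\e$. By Lemma~\ref{l:h}, $\re S$
decreases in $|y|$ on the line $\sigma=\sigma_\e$. So
\[
\int|M(j\e+iy)|\,dy\le CM(j\e)
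\]
for $j=n$. By \eqref{rec} and $|h(k)|\le h(\sigma)$, this holds for all $j\le n$
with the same constant. The choices $j=-1$ and $j=n$ give \eqref{phi1}, because
$M(-\e)=3M(0)/c$ and $M(n\e)/M(0)\le(c/2\sqrt2)^n\le Ce^{-0.17/\e}$.

On the line $\sigma=\re\kappa_c$, Lemma~\ref{l:h} shows that $\re S$ is maximal
exactly at $\kappa_c$ and $\bar\kappa_c$, and that these maxima are nondegenerate.
Also $S'(\kappa_c)=0$. Laplace's method gives \eqref{phi2} with
$R\asymp\sqrt\e\,|M(\kappa_c)|/M(0)$ and with $\psi$ equal to $\im S(\kappa_c)/\e$
plus a continuous function of $c$. By maximality and \eqref{rec},
\[
R\ge C^{-1}\sqrt\e\,M(\re\kappa_c)/M(0)\ge C^{-1}\sqrt\e\,(c/3)^{0.55/\e}
\ge e^{-0.23/\e}.
\]
Finally, let $c=2$, $\sigma=\re\kappa$, and $0<y<\omega$. Since $\im h>0$,
\eqref{kh} yields $\sigma\re h>1+B\cos y>1+B\cos\omega=2\sigma$. Therefore
$\psi_0=\im S(\kappa)=\int_0^\omega\ln(2/|h|)\,dy<0$.
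\end{proof}

Integration by parts and \eqref{phi1} show that
\begin{equation}\label{orth}
\int_\R\Phi\,Lv\,dx=0
\end{equation}
whenever $v$ is locally Lipschitz, $v$ and $Lv$ are bounded, and $v(\infty)=0$.

\section{Functional setting}\label{s:fs}

At $\e=0$ we will deform \eqref{prof} through the equations
\begin{equation}\label{front}
cU'=U_+^2-(1-\theta)U^2-\theta UU_-,\qquad 0\le\theta\le1 .
\end{equation}
Put $\rho=1+\theta/2$ and $L^\theta v=cv'-2v_++(2-\theta)v+\theta v_-$. In the next
two lemmas, $v$ is continuous and vanishes on $(-\infty,0]$.

\begin{lemma}\label{l:lin0}
Let $0.9\rho\le c\le1.4\rho$ and $\beta\in\{0.3,1/3\}$. If
$e^{\beta x}v\in H^1_0(0,\infty)$, then
\[
\int_0^\infty e^{2\beta x}vL^\theta v\ge0.09\int_0^\infty e^{2\beta x}v^2 .
\]
The operator $L^\theta$ maps $e^{-\beta x}H_0^1(0,\infty)$ onto
$e^{-\beta x}L^2(0,\infty)$ and has a uniformly bounded inverse.
\end{lemma}

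\begin{proof}
Integration by parts and the Cauchy--Schwarz inequality give the constant
$2-\theta-1.4\rho\beta-(2e^{-\beta}-\theta e^\beta)$. It is affine in $\theta$ and
exceeds $0.09$ at $\theta=0,1$. The estimate persists if both shifted terms are
multiplied by $t\in[0,1]$. For $t=0$ we have a solvable ODE, so the method of
continuity applies.
\end{proof}

Let $b=0.42/\e$, with $b=\infty$ if $\e=0$. Let $m(x)=\min\{x,b\}$ for $x\ge0$ and
$m(x)=|x|$ for $x<0$.

\begin{lemma}\label{l:lin}
Let $|c-2|\le c_0$, let $\e>0$ be small, and let $|f|\le e^{-0.6m}$ on
$(0,\infty)$. There is a unique pair $(v,\delta)$, $\delta\in\R$, with
$Lv+\delta=f$ on $(0,\infty)$ and $v(\infty)=0$. It satisfies
\[
|v(x)|\le Ce^{-m(x)/3-\e x},\qquad|\delta|\le Ce^{-0.4b}.
\]
\end{lemma}

\begin{proof}
The problem is equivalent to
\begin{equation}\label{inteq}
v(x)+\int_x^\infty\frac{2v_+-v-v_--\delta+f}{p}=0\quad(x\ge0),\qquad v(0)=0 .
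\end{equation}
Its linear part is a compact perturbation of the identity on
$C_0[0,\infty)\times\R$. By the Fredholm alternative it suffices to prove the
estimates for a given solution.

We first remove the part of the source beyond $b$. Let $G=e^{-0.6b}+|\delta|$.
Since $p(b)>3.02$, the equation
\[
Y(x)-2\int_x^{x+1}\frac Yp-\int_{\max\{b,x-1\}}^x\frac Yp=f-\delta,\qquad x>b,
\]
has a solution $|Y|\le CG$, given by a Neumann series. Put
$v_1=-\int_x^\infty Y/p$ for $x\ge b$. Extend $v_1$ continuously so that it is
constant on $[1,b]$, linear on $[0,1]$, and zero for $x\le0$. Then
\begin{equation}\label{v1}
|v_1(x)|\le C\e^{-1}Ge^{-\e x}.
\end{equation}
The function $Lv_1$ equals $f-\delta$ for $x>b$. It is $O(G)$ on $(b-1,b)$, zero
on $(2,b-1)$, and $O(G/\e)$ on $(0,2)$. Let $v_2=v-v_1$. Then $F=2^{x/2}Lv_2$
vanishes for $x>b$, and
\[
\|F\|_{L^2(0,\infty)}\le C(1+2^{b/2}|\delta|).
\]
For $x>b$ the equation gives
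$\sup_{[x,\infty)}|v_2|\le C\e^{-1}e^{-\e x}\sup_{[x-1,\infty)}|v_2|$. So $v_2$
decays faster than any exponential.

Let $V=2^{x/2}v_2$ and $\beta=\frac12\ln2$. Then
\[
pV'+(1-\beta p)V-\sqrt2\,(V_+-V_-)=F .
\]
Multiply this by $\chi V$, where $\chi=1/p-\beta$, and integrate over $(0,\infty)$.
The shifted terms contribute $-\sqrt2\int(\chi-\chi_+)VV_+$, and
$\chi-\chi_+=2\sinh(\e/2)/\sqrt{pp_+}$. Hence
\[
\int\Big[(1-\beta p)^2+\frac{\beta\e p^2}2-2\sqrt2\sinh\frac\e2\Big]\frac{V^2}p
\le\int|1-\beta p|\,\frac{|VF|}p .
\]
Because $1/(2\beta)>\sqrt2$, the bracket is at least
$C^{-1}((1-\beta p)^2+\e)$ for small $\e$. Moreover, $|1-\beta p|<0.1$ only where
$p<4$ and $x>0.2/\e$. It follows that $\int V^2/(1+x)\le C\|F\|_{L^2}^2$. The
equation gives the same bound for $V'$, and thus
\begin{equation}\label{v2}
|v_2(x)|\le C(1+x)^{1/2}2^{-x/2}(1+2^{b/2}|\delta|).
\end{equation}

It remains to bound $\delta$. By \eqref{orth},
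\[
\delta\int_0^\infty\Phi=\int_0^\infty\Phi f-2\int_{-1}^0\Phi v_+ .
\]
We use the second bound in \eqref{phi1} for $x<b$ and the first for $x>b$. This
gives $\int_0^\infty\Phi=1+o(1)$ and
\[
|\delta|\le Ce^{-0.4b}(1+2^{b/2}|\delta|)+C\e^{-1}e^{-0.6b}.
\]
Since $\frac12\ln2<0.4$, we obtain $|\delta|\le Ce^{-0.4b}$. Now \eqref{v1} and
\eqref{v2} give the bound on $v$, as $\frac12\ln2>\frac13$.
\end{proof}

We can now define the fixed point map. Let $X$ be the space of functions that are
continuous except for a possible jump at $0$ and vanish at $\pm\infty$, with the
sup norm. To $\xi=(w,c,d)\in X\times\R^2$ we associate
\[
U=\one_{x>0}+e^{-0.3m}w,\qquad v=U-1,\qquad\delta=e^{-0.3b}d .
\]
We allow either $\e=0$, $0\le\theta\le1$, and $0.9\rho\le c\le1.4\rho$, or
$\theta=1$, small $\e>0$, and $|c-2|\le c_0$. For $x<0$ put
\[
\tilde U(x)=\int_{-\infty}^x\frac{U_+^2-(1-\theta)U^2-\theta(1+\delta)UU_-}{p}.
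\]
For $x>0$ define $\tilde v=\tilde U-1$ and $\tilde\delta$ by
$\tilde v(0+)=-1/2$, $\tilde v(\infty)=0$, and
\[
L\tilde v+\tilde\delta=v_+^2-(1-\theta)v^2-\theta vv_--\delta(UU_--1).
\]
If $\e=0$, we replace the left side by $L^\theta\tilde v$ and require
$e^{x/3}\tilde v\in H^1(0,\infty)$. The right side is $O(e^{-0.6m})$. The data on
$x\le0$ can be subtracted at the cost of a bounded source on $(0,2)$, so the two
lemmas apply. Let $\tilde w$ correspond to $\tilde U$, and set
\[
\T\xi=\big(\tilde w,\ c+\tilde U(0-)-\tfrac12,\ e^{0.3b}\tilde\delta\big),
\]
with last entry $0$ if $\e=0$. At a fixed point $U$ is continuous and $U(0)=1/2$.
It is a profile if $\e>0$, and it solves \eqref{front} if $\e=0$.

For $\xi$ in a bounded set, $\tilde U'$ is bounded on both half-lines, and
\begin{equation}\label{out}
|\tilde U-\one_{x>0}|\le Ce^{-m(x)/3-\e|x|},\qquad|\tilde\delta|\le Ce^{-0.4b}.
\end{equation}
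Hence $\tilde w\to0$ at $\pm\infty$ uniformly in $\xi,\e,\theta$, and the values of
$\T$ lie in a compact set. The map $\T$ is also jointly continuous in
$(\xi,\e,\theta)$. Indeed, any limit point of its values solves the limiting
linear problem, and that solution is unique. At $\e=0$ we use here
Lemma~\ref{l:lin0} with $\beta=0.3$.

For $\e>0$ we may use $(U-\one_{x>0},c,\delta)$ as the variables. They range over a
Banach space that does not depend on $\e$, up to equivalence of norms. In these
variables $\T$ is jointly real analytic in $(\xi,\e)$. This is because it is built
from polynomials, integrals with the kernel $c^{-1}e^{-\e x}$, and the inverse of
the operator in \eqref{inteq}.

\section{A priori estimates and existence of fronts}\label{s:ap}

\begin{definition}
A front is a solution of \eqref{front} with $c>0$, $U(0)=1/2$, and
$U-\one_{x>0}=O(e^{-|x|/3})$.
\end{definition}

Fixed points of $\T$ at $\e=0$ are fronts. Like profiles, fronts are positive.
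They satisfy two identities, which are checked by differentiation:
\begin{align}
cU(x)&=\int_x^{x+1}\Big(U^2+\frac\theta2U_-^2\Big)+D_1(x),\label{id1}\\
cU(x)^2&=\int_x^{x+1}\Big(2\theta U^2U_-+\frac43(1-\theta)U^3\Big)-D_2(x),
\label{id2}
\end{align}
where
\[
D_1(x)=\frac\theta2\int_{-\infty}^x(U-U_-)^2,\qquad
D_2(x)=\frac23(1-\theta)\int_{-\infty}^{x+1}(2U+U_-)(U-U_-)^2 .
\]
Thus $D_1(\infty)=c-\rho$ and $D_2(\infty)=\frac43\rho-c$. In particular,
$\rho\le c\le\frac43\rho$. Also $c=1$ if $\theta=0$, and $c=2$ if $\theta=1$.

\begin{lemma}\label{l:ap}
All fronts satisfy $|U-\one_{x>0}|\le Ce^{-|x|/3}$ with the same constant $C$.
\end{lemma}

\begin{proof}
Let $I(x)=\int_x^{x+1/2}U^2$. By \eqref{id1}, $cU\ge I(x)$ on $[x-\frac12,x]$, so
$I(x-\frac12)\ge I(x)^2/(2c^2)$. Since $I$ is bounded, $I\le2c^2$. Now \eqref{id1}
and \eqref{front} bound $U$ and $U'$ uniformly.

Next we show that the limits at $\pm\infty$ are uniform. Take a sequence of fronts
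$U^j$ whose parameters converge to $(c,\theta)$. The function $D^j=D_1^j+D_2^j$
increases from $0$ to $\rho_j/3$. Suppose that
\begin{equation}\label{flat}
D^j(x_j+r)-D^j(x_j-r)\to0\qquad\text{for every }r>0 .
\end{equation}
Any local limit of $U^j(x_j+\cdot)$ is then $1$-periodic, so by \eqref{front} it is
a constant $l\ge0$. By \eqref{id1} and \eqref{id2}, along that subsequence
\[
D_1^j(x_j)\to P_1(l):=cl-\rho l^2,\qquad
D_2^j(x_j)\to P_2(l):=\tfrac43\rho l^3-cl^2 ,
\]
and $0\le P_i(l)\le P_i(1)$. If $l>0$, then $P_2(l)\ge0$ gives $l>c/(2\rho)$. On
$(c/(2\rho),\infty)$, which contains $1$, $P_1$ strictly decreases and $P_2$
strictly increases. Hence $l=1$. So the only possible limit points of
$(U^j(x_j),D^j(x_j))$ are $(0,0)$ and $(1,\rho/3)$.

For each $\gamma>0$ the intervals $\{\gamma\le D^j\le\rho_j/3-\gamma\}$ therefore
have bounded length. Otherwise, by the pigeonhole principle, a subsequence of them
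would contain points satisfying \eqref{flat}. Choose $y_j$ with
$D^j(y_j)=\rho_j/6$. If $x_j-y_j\to+\infty$, then \eqref{flat} holds and
$D^j(x_j)\to\rho/3$, so $U^j(x_j)\to1$. Likewise $U^j(x_j)\to0$ if
$x_j-y_j\to-\infty$. Since $U^j(0)=1/2$, the $y_j$ are bounded, and the uniformity
follows.

Let $z=U-\one_{x>0}$. The equation, integrated from $-\infty$ for $x<0$ and
inverted by Lemma~\ref{l:lin0} for $x>0$, shows that $e^{|x|/3}z$ is in $H^1$ on
both half-lines. Its norm is at most $C+C\|e^{|x|/3}z^2\|_{L^2}$. Since $z$ is
uniformly bounded and uniformly small at infinity, the last term can be absorbed.
\end{proof}

Let $\Omega=\{\|w\|<R_0,\ |c-2|<c_0,\ |d|<1\}$, with $R_0$ so large that all fronts
have $\|w\|<R_0$.

\begin{theorem}\label{t:deg}
For $\theta=1$ and all small $\e\ge0$, $\deg(I-\T,\Omega,0)=\pm1$. As $\e\to0$, the
fixed points in $\overline\Omega$ approach the compact set of fronts with
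$\theta=1$.
\end{theorem}

\begin{proof}
The second claim follows from the compactness and continuity of $\T$. By
Lemma~\ref{l:ap}, homotopy invariance, and excision, it remains to show that for
$\theta=\e=0$ there is exactly one front and that it is nondegenerate. The equation
is $U'=U_+^2-U^2$.

We use the following consequence of Lemma~\ref{l:lin0} with $\beta=0.3$. Suppose
that $z=O(e^{-x/3})$ as $x\to\infty$, that $z'=(az)_+-az$ with $a$ continuous, and
that $|a-2|\le0.01$ on $[x_0,\infty)$. If $z(x_0)=0$, then $z=0$ on $[x_0,\infty)$.
By ODE uniqueness on successive unit intervals, $z=0$ also to the left. This
applies to $v$, to $v'$, and to the difference of two solutions.

Lemma~\ref{l:lin0} and the contraction principle give a small solution
$v=O(e^{-x/3})$ on $[0,\infty)$ with $v(0)<0$. Neither $v$ nor $v'$ vanishes, so
$v<0<v'$. Continue $U=1+v$ to the left. The identities $U(x)=\int_x^{x+1}U^2$ and
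$U'(x)=\int_x^{x+1}2UU'$ keep $U$ and $U'$ positive. So $U$ is global, and
$U\le U_+^2$ gives superexponential decay at $-\infty$. A translate of $U$ is a
front.

For any other front, $v$ has a constant sign near $+\infty$. It is negative, since
$v(x)=\int_x^{x+1}(U^2-1)$ would otherwise give $v>0$ everywhere. Hence a translate
of this front agrees with the first one at a distant point, and so everywhere.
Monotonicity and $U(0)=1/2$ give uniqueness.

An element of the kernel of $I-\T'$ has $d$-component zero. It yields a number
$\dot c$ and a continuous function $z=O(e^{-|x|/3})$ with
\[
z'+\dot cU'=2(Uz)_+-2Uz,\qquad z(0)=0 .
\]
Integration over $\R$ gives $\dot c=0$. Subtracting a multiple of $U'$ to create a
distant zero, we see that $z$ is a multiple of $U'$. As $U'(0)>0$, we get $z=0$.
\end{proof}

\section{Oscillation of fronts}\label{s:osc}

From now on $\theta=1$. Let $U$ be a front, $v=U-1$, $E=U^2-1$, and
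$D(x)=\int_{-\infty}^x(U-U_-)^2$. Then $D(\infty)=1$, and \eqref{id1}, \eqref{id2}
become
\begin{align}
4U(x)&=D(x)+\int_x^{x+1}(2U^2+U_-^2)=D(x+1)+\int_x^{x+1}(U^2+2UU_-),\label{S}\\
U(x)^2&=\int_x^{x+1}U^2U_- .\label{E}
\end{align}
We do not know that the front is unique. The results of this section serve as a
substitute.

\begin{lemma}\label{l:bounds}
We have $U<9$ on $\R$. If $v(z)=0$, then $U>0.129$ on $[z,\infty)$.
\end{lemma}

\begin{proof}
We have $2(\ln U)'=U_+^2/U-U_-\ge2(U_+-U)+(U-U_-)$. Since $D(\infty)=1$, the
Cauchy--Schwarz inequality gives $U(x+t)^2\ge U(x)^2e^{-\sqrt{5t}}$ for
$0\le t\le1$. By \eqref{S} and Jensen's inequality, $4U\ge2U^2e^{-2\sqrt5/3}$. So
$U<9$.

Next, $4UU_--U_-^2\le2U^2U_-+2U_--U_-^2\le2U^2U_-+1$. Hence \eqref{S} and
\eqref{E} give
\[
2D(z+1)\ge D(z+1)+\int_z^{z+1}(U-U_-)^2=4-\int_z^{z+1}(4UU_--U_-^2)\ge1 .
\]
By \eqref{S} again, $\mu=\inf_{[z,\infty)}U$ satisfies $4\mu\ge\frac12+\mu^2$.
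Thus $\mu\ge2-\sqrt{7/2}>0.129$.
\end{proof}

\begin{lemma}\label{l:zeros}
The zeros of $v$ are simple, and any two of them are more than $1$ apart.
\end{lemma}

\begin{proof}
At a zero $z$, \eqref{E} can be written in two ways:
\begin{equation}\label{Ez}
\int_z^{z+1}(E+U^2v_-)=0,\qquad\int_{z-1}^z(UE_++v)=0 .
\end{equation}
We also use three forms of the equation:
\begin{equation}\label{forms}
\begin{gathered}
2v'+U_-v=E_+-v_-,\qquad 2v'+v=E_+-Uv_-,\\
E'+\frac U{1+U}E=UE_+-U^2v_- .
\end{gathered}
\end{equation}

Suppose that two zeros are at most $1$ apart. Remove from $\R$ all components of
$\{v\ne0\}$ that are longer than $1$. Let $I$ be the component of the remaining set
that contains the two zeros, and let $z_1<z_2\le\infty$ be its endpoints. Then $v$
has a strict sign on $[z_1-1,z_1)$, and also on $(z_2,z_2+1]$ if $z_2<\infty$. If
$|I|\le1$, these signs agree. Otherwise $E_+-v_-$ would have a strict sign inside
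$I$, and the first equation in \eqref{forms} would exclude $v(z_1)=v(z_2)=0$.

Let $I_1=I\cap[z_1,z_1+1]$ and $I_2=I\cap[z_2-1,z_2]$, the latter empty if
$z_2=\infty$. By \eqref{Ez} and the signs just described,
\[
\int_{I_1}U^2|v_-|\le\int_{I_1}|E|,\qquad\int_{I_2}U|E_+|\le\int_{I_2}|v| .
\]
Define $P=U|E_+|$ on $I_2$ and $P=|E_+|$ on $I\setminus I_2$. Define $Q=U^2|v_-|$
on $I_1$ and $Q=|v_-|$ on $I\setminus I_1$. Up to endpoints, $I\setminus I_1$ is
$I\setminus I_2$ shifted by $1$. Therefore
\begin{equation}\label{PQ}
\int_I(P+Q)\le\int_I(|E|+|v|).
\end{equation}
Every $x\in I$ lies between zeros $z\le z'\le z+1$. Since
$[x,x+1]\subset[z,z+1]\cup[z',z'+1]$, \eqref{E} gives $U^2\le2$ on $I$.

We need an elementary inequality. Let $f'+af=F$ on an interval of length at most
$1$, where $0\le a\le a_1$, and $f$ has one sign and vanishes at both ends. Then
\begin{equation}\label{elem}
\int|f|\le\gamma\int|F|\qquad\text{for }(a_1,\gamma)=(1/2,\,0.53)
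\text{ and }(1/\sqrt2,\,0.55).
\end{equation}
Indeed, $\int f=\int\phi F$, where $\phi'=a\phi-1$ and $\phi=\gamma$ at the left
end. The function $\phi$ decreases and stays nonnegative for a time at least
$\gamma$. Afterwards $-\phi\le(e^{a_1(1-\gamma)}-1)/a_1<0.53$ in both cases.

We apply \eqref{elem} on each component of $\{v\ne0\}$ in $I$. Where $v<0$, the
third equation in \eqref{forms} and $U\le1$ give $\int|E|\le0.53\int(P+Q)$. Where
$v>0$, we use the second equation on $I_1$ and the first one off $I_1$, where
$U_-\le\sqrt2$. Since $U\ge1$, we get $\int2v\le0.55\int(P+Q)$, and so
$\int1.9v\le0.53\int(P+Q)$. Summing and using \eqref{PQ},
\[
\int_{I\cap\{v>0\}}1.9v+\int_{I\cap\{v<0\}}|E|\le0.53\int_I(|E|+|v|).
\]
Where $v>0$, however, $0.53(|E|+|v|)\le0.53(2+\sqrt2)v<1.9v$. Where $v<0$,
Lemma~\ref{l:bounds} gives $0.53(|E|+|v|)\le0.53(1+1/1.129)|E|<|E|$. Hence $v=0$
on $I$. Then the first integrand in \eqref{Ez}, with $z=z_1$, has a strict sign on
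$(z_1,z_1+1)$, a contradiction.

So for every zero $z$, the function $v$ has strict signs on $[z-1,z)$ and on
$(z,z+1]$. They are opposite by \eqref{Ez}. Thus $2v'(z)=E(z+1)-v(z-1)\ne0$.
\end{proof}

\begin{theorem}\label{t:K}
The function $K(U)=\int_\R e^{\kappa x}N(v)\,dx$ does not vanish on the set of
fronts, and it has a continuous logarithm there.
\end{theorem}

\begin{proof}
Let $\hat v(k)=\int e^{kx}v\,dx$. For $0<\sigma<1/3$, \eqref{veq} gives
$k(h(k)-2)\hat v=\widehat{N(v)}$. The right side is holomorphic for
$0<\sigma<2/3$ and square integrable on vertical lines there. By Lemma~\ref{l:h},
moving the line of inversion to $\sigma=0.6$ gives
\begin{equation}\label{tail}
v(x)=\re\big(\gamma Ke^{-\kappa x}\big)+O(e^{-0.6x})\qquad\text{as }x\to\infty,
\end{equation}
uniformly over all fronts, with a fixed complex number $\gamma\ne0$.

Suppose that $K=0$. Then the poles at $\kappa,\bar\kappa$ cancel. So
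$v=O(e^{-\beta x})$ implies $e^{\beta'x}v\in H^1(\R)$ for
$0<\beta'<\min\{2\beta,2.4\}$. By iteration, $e^{2.25x}v\in H^1(\R)$. Write the
equation as
\[
2v'-2v_++4.5v+v_-=v_+^2+(4.5-U_-)v,
\]
and let $\|f\|=\|e^{2.25x}f\|_{L^2(\R)}$. By Lemma~\ref{l:bounds}, the right side
has norm at most $(8e^{-2.25}+4.5)\|v\|<5.4\|v\|$. The symbol of the left side on
the line $\sigma=2.25$ is $B\cos y+i(A\sin y-2y)$, with $9.27<B<A<9.7$. For
$|y|\le2\pi$, its component in the direction $e^{iy}$ is at least
$B-2y\sin y>9.27-3.65$. For $|y|\ge2\pi$, its imaginary part exceeds $4\pi-6.8$ in
modulus, because $A\sin t-2t<6.8$ for $t\ge0$. By Plancherel's theorem the left
side has norm at least $5.6\|v\|$, a contradiction.

Thus $K\ne0$. As $K$ is continuous, $|K|$ is bounded below on the compact set of
fronts. By \eqref{tail}, $v$ has infinitely many zeros $z_1<z_2<\cdots$. By
Lemmas~\ref{l:ap} and~\ref{l:zeros}, each $z_j$ depends continuously on the front,
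and $z_j\ge j-C$. Fix a large $j$. Then \eqref{tail} at $x=z_j$ shows that
$\gamma Ke^{-i\omega z_j}$ is never real. So this function has a continuous
logarithm, and hence so does $K$.
\end{proof}

\section{Existence of profiles with $\delta>0$}\label{s:prof}

Regard $\log K$ as a function of $w$, and extend it to a bounded continuous
function on $X$ by Tietze's theorem. Define
\[
\Psi(\xi,\e)=\psi(\e,c)+\im\log K(w).
\]

\begin{lemma}\label{l:delta}
Uniformly over the fixed points of $\T$ in $\overline\Omega$, as $\e\to0+$,
\[
\delta=R\big(|K|\cos\Psi+o(1)\big),\qquad\e\Psi\to\psi_0<0 .
\]
\end{lemma}

\begin{proof}
The second claim follows from Lemma~\ref{l:adj}, since $c\to2$. By \eqref{veq} and
\eqref{orth},
\[
\delta\int\Phi\,UU_-=\int\Phi\,N(v).
\]
By \eqref{phi1} and \eqref{out},
\[
\int|\Phi|\,|UU_--1|\le Ce^{-0.4b+b/6}+C\e^{-1}e^{-b/3}\to0,
\]
so the integral on the left tends to $1$. Next,
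\[
\int_b^\infty|\Phi N(v)|\le C\e^{-1}e^{-2b/3}=C\e^{-1}e^{-0.28/\e}=o(R).
\]
On $(-\infty,b)$, \eqref{phi2} and \eqref{out} give
$R^{-1}|\Phi N(v)|\le Ce^{-0.1|x|}$. Any sequence of fixed points with $\e\to0$ has
a subsequence converging to a front. Along it, \eqref{phi2} and dominated
convergence give $R^{-1}\int\Phi N(v)-\re(e^{i\psi}K)\to0$.
\end{proof}

To obtain whole intervals of $\lambda$, we use a parity argument in the spirit of
analytic bifurcation theory \cite{BT}. It relies on two classical facts in finite
dimensions (see \cite{BM,BT}).
\begin{enumerate}
\item[(a)] (\L ojasiewicz inequality.) If $f$ and $\varphi$ are real analytic near
a point and $\varphi=0$ on $\{f=0\}$, then $|\varphi|^n\le C|f|$ near that point,
for some $n$ and $C$.
\item[(b)] (Puiseux parametrization.) The closure of a relatively compact
one-dimensional semianalytic set is a finite graph. Each half-branch at a point is
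the half $t>0$ of an injective real analytic arc, and this arc is unique as a set
germ.
\end{enumerate}

\begin{theorem}\label{t:prof}
For every small $\e_1>0$ there is a nonempty open interval of numbers $\lambda$
with $2\e_1<\ln\lambda<3\e_1$, each of which is attached by \eqref{lam} to a
profile with $\delta\ge e^{-0.24/\e}$.
\end{theorem}

\begin{proof}
We use the variables in which $\F(\xi,\e)=\xi-\T\xi$ is analytic. Let $\Sigma$ be
the compact set of its zeros with $\xi\in\overline\Omega$ and
$\e_1\le\e\le2\e_1$. The function
\[
\ell=\ln\lambda=\tfrac12\big(3\e-\ln(1+\delta)\big)
\]
is analytic, and $\ell=(\frac32+o(1))\e$ on $\Sigma$ by \eqref{out}.

Choose $\Psi_0\in2\pi\Z$ nearest to $\psi_0/(1.5\e_1)$, and let
$Z=\Sigma\cap\{|\Psi-\Psi_0|<1\}$. By Lemma~\ref{l:delta}, on $Z$ we have
$\delta\ge e^{-0.24/\e}$ and $\ell=(2.25+o(1))\e_1$. On $\Sigma$ we also have
$\Psi<\Psi_0-1$ at $\e=\e_1$, and $\Psi>\Psi_0+1$ at $\e=2\e_1$. We must show that
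$\ell(Z)$ contains an interval. Suppose that it does not.

Since $\partial_\xi\F$ is Fredholm of index zero and $\Sigma$ is compact, there is
a finite-dimensional space $Y$ that spans the whole space together with the range
of $\partial_\xi\F$, at every point of $\Sigma$. Near $\Sigma$, the set
$\mathcal M=\F^{-1}(Y)$ is an analytic manifold of dimension $\dim Y+1$. Its
boundary lies at $\e=\e_1$ and $\e=2\e_1$.

Semianalytic sets are locally connected, so $\ell$ is locally constant on $Z$.
Hence it takes finitely many values $\ell_i$ on
$\Sigma\cap\{|\Psi-\Psi_0|\le1/2\}$. Put $\varphi=\prod_i(\ell-\ell_i)$. Then
$\varphi\ne0$ on $\Sigma\cap\partial\mathcal M$. By (a), $|\varphi|^n/|\F|$ is
bounded off $\Sigma$, and $\varphi=0$ on $\Sigma$, in some open neighborhood
$\mathcal N\subset\mathcal M$ of $\Sigma\cap\{\Psi=\Psi_0\}$, for some $n$.

By Sard's theorem, choose a small $y\in Y$ that is a regular value of
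$\F/\varphi^n$ on $\mathcal M\cap\{\varphi\ne0\}$ and on its boundary. As $\F$ is
proper, all solutions of $\F=\varphi^ny$ lie close to $\Sigma$. Thus
\[
\Gamma=\{\F=\varphi^ny,\ \varphi\ne0\}
\]
is a smooth, semianalytic, relatively compact curve in $\mathcal M$. For small $y$
it misses $\mathcal N$, and so $\overline\Gamma$ misses $\{\Psi=\Psi_0\}$. Its
endpoints at $\e=\e_1$ are the zeros of $\F-\varphi^ny$ there, and they are
nondegenerate. By Theorem~\ref{t:deg} their number is odd.

An even number of half-branches of $\Gamma$ end at each point of
$\overline\Gamma\setminus\Gamma$. Indeed, by analyticity the conditions
$\F=\varphi^ny$ and $\varphi\ne0$ pass from one half of the arc in (b) to the
other, so the half-branches come in pairs. Consequently, the finite graph
$\overline\Gamma\cap\{\Psi<\Psi_0\}$ has an odd number of vertices of odd degree,
namely those at $\e=\e_1$. This is impossible.
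\end{proof}

\section{Blow-up in finite time}\label{s:bu}

We first show that a profile produces a blow-up whenever the viscosity is of lower
order. No stability of the profile is required.

\begin{lemma}\label{l:visc}
Let $q$ and $\lambda>1$ be attached to a profile by \eqref{lam}. Let $\alpha>0$,
$\lambda^{2\alpha}<q$, $\nu\ge0$, and $g\in H^1$. Then for all large $k_0$ there is
a solution $u\in C([0,T);H^1)$ of \eqref{model}, with $T=q^{-k_0}$ and with
nonnegative, finitely supported $u(0)$, such that
\[
\lambda^ku_k(t)\ge C^{-1}q^k\qquad\text{for }q^{-k-1}\le T-t\le q^{-k},\quad
k\ge k_0 .
\]
\end{lemma}

\begin{proof}
We work in $l^2(\Z)$ with $a_n=\lambda^nu_n$, and put $g_n=0$ for $n\le0$. Let
\[
\mathcal B(a)_n=\lambda^2a_{n-1}^2-a_na_{n+1},\qquad
(\mathcal Aa)_n=\lambda^{2\alpha n}a_n,\qquad(\mathcal Sa)_n=a_{n+1}.
\]
The model \eqref{model} is the restriction of the system on $\Z$ to the invariant
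subspace $\{a_n=0,\ n\le0\}$. Let $\tau=1-1/q$. For $0\le t\le\tau$, the rescaled
sequence $a^k_n(t)=q^{-k}a_{n+k}(T-q^{-k}(1-t))$ obeys
\begin{equation}\label{resc}
\dot a^k+\nu_k\mathcal Aa^k=\mathcal B(a^k)+g^k,\qquad
a^{k+1}(0)=q^{-1}\mathcal Sa^k(\tau),
\end{equation}
where $\nu_k=\nu(\lambda^{2\alpha}/q)^k$ and $|g^k|=q^{-2k}\|g\|_1$.

The solution \eqref{abar} satisfies $q^{-1}\mathcal S\bar a(\tau)=\bar a(0)$.
Uniformly on $[0,\tau]$, it is $O(q^n)$ as $n\to-\infty$ and $O(q^ne^{-0.3n})$ as
$n\to\infty$. So $\bar a$ and $\mathcal A\bar a$ are continuous in $l^2$. The map
$\mathcal B$ is bounded and quadratic, and $e^{-\nu_kt\mathcal A}$ is a contraction.
Hence for large $k$ and small $y$, the mild solution of \eqref{resc} with
$a^k(0)=\bar a(0)+y$ exists on $[0,\tau]$, and
\begin{equation}\label{close}
|a^k(t)-\bar a(t)|\le C(|y|+\nu_k+q^{-2k}).
\end{equation}

Expand the derivative of $y\mapsto a^k(\tau)$ by iterating Duhamel's formula. The
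first term is $e^{-\nu_k\tau\mathcal A}$, and all the others contain a factor
$\mathcal B'(a^k(t))$. The operator $\mathcal B'(\bar a(t))$ is compact, being
tridiagonal with entries that vanish at infinity. The self-adjoint operators
$e^{-\nu_kt\mathcal A}$ tend strongly to $I$. So the sum of the other terms
converges in norm to a compact operator as $k\to\infty$ and $y\to0$. Therefore
\[
a^{k+1}(0)-\bar a(0)=G_ky+Jy+r_k(y),\qquad
G_k=q^{-1}\mathcal Se^{-\nu_k\tau\mathcal A}.
\]
Here $J$ is compact and $|r_k(0)|\le C(\lambda^{2\alpha}/q)^k$. The Lipschitz
constant of $r_k$ on $\{|y|\le s\}$ tends to $0$ as $k\to\infty$ and $s\to0$.

Let $G_\infty=q^{-1}\mathcal S$. Outside the disk of radius $1/q$, the spectrum of
$G_\infty+J$ consists of isolated eigenvalues of finite multiplicity. Choose
$\mu\in(\lambda^{2\alpha}/q,1)$ with no eigenvalue of modulus $\mu$. Let $\Pi$ be
the spectral projection for $\{|z|>\mu\}$, which has finite rank. By density, there
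is a space $W$ of finitely supported sequences that $\Pi$ maps isomorphically onto
its range.

Let $\mathcal Y$ be the space of sequences $y=(y_j)_{j\ge0}$ in $l^2(\Z)$ with norm
$\sup_j\mu^{-j}|y_j|$. For $y\in\mathcal Y$ and $\zeta\in W$ put
\[
\mathcal P_{k_0}y=(y_0,\ y_1-G_{k_0}y_0,\ y_2-G_{k_0+1}y_1,\dots),\qquad
\mathcal J(y,\zeta)=(\zeta,\ Jy_0,\ Jy_1,\dots).
\]
The operator $\mathcal P_\infty-\mathcal J:\mathcal Y\times W\to\mathcal Y$ is an
isomorphism. To invert it, one finds $\Pi y_j$ by summing backward from infinity,
then $\zeta$ from $\Pi y_0$, and then $(I-\Pi)y_j$ by summing forward.

Since $\|G_k\|\le1/q<\mu$, the Neumann series for $\mathcal P_{k_0}^{-1}$ converges
uniformly in $k_0$. Since $G_k\to G_\infty$ strongly, $J$ is compact, and $W$ is
finite-dimensional, we have
$\mathcal P_{k_0}^{-1}\mathcal J\to\mathcal P_\infty^{-1}\mathcal J$ in norm. So
$\mathcal P_{k_0}-\mathcal J$ has a uniformly bounded inverse for large $k_0$. For
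large $n_0$ and $k_0>n_0$, the contraction principle now solves
\[
\mathcal P_{k_0}y-\mathcal J(y,\zeta)=
\big(-\bar a(0)\one_{|n|>n_0},\ r_{k_0}(y_0),\ r_{k_0+1}(y_1),\dots\big),
\]
and $(y,\zeta)\to0$ as $n_0\to\infty$.

The solutions with $a^{k_0+j}(0)=\bar a(0)+y_j$ satisfy both relations in
\eqref{resc}, so they fit together into a solution on $[0,T)$. The first datum is
$\bar a(0)\one_{|n|\le n_0}+\zeta$. It is finitely supported. For large $n_0$ it is
nonnegative and vanishes for $n\le-k_0$, because $\bar a(0)>0$ and $\zeta$ is small
and supported in a fixed finite set. Thus we have a solution of \eqref{model}. The
lower bound is the component $n=0$ of \eqref{close}.
\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{t:main}
There is an open set $\Lambda\subset(1,\infty)$ with $\inf\Lambda=1$ that has the
following property. Let $\lambda\in\Lambda$, $\eta=\exp(-1/(2\ln\lambda))$, and
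\[
0<\alpha\le\tfrac13+\eta .
\]
Let $\nu\ge0$, and let $g\in H^1$ be nonnegative, for instance $g=0$. Then there
are a nonnegative, finitely supported datum and a time $T<\infty$ such that the
solution of \eqref{model} is unique on $[0,T)$, belongs to $C([0,T);H^1)$, and
satisfies
\[
\lim_{t\to T-}\ \sup_n\lambda^{(1/3-\eta)n}u_n(t)=\infty .
\]
In particular, $\|u(t)\|_s\to\infty$ for every $s\ge1/3-\eta$. If
$1/3\le\alpha\le1/3+\eta$, this datum has no global strong solution.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the union of the intervals in Theorem~\ref{t:prof} over all
sufficiently small $\e_1$. For $\lambda\in\Lambda$ take the corresponding profile,
and define $\alpha_*$ by $\lambda^{2\alpha_*}=q$. By \eqref{lam},
$\e>\frac23\ln\lambda$. So $\delta\ge e^{-0.36/\ln\lambda}$, and
\[
\alpha_*=\frac13+\frac{\ln(1+\delta)}{6\ln\lambda}>\frac13+\eta .
\]
Hence Lemma~\ref{l:visc} applies. For $q^{-k-1}\le T-t\le q^{-k}$ it gives
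\[
\lambda^{(1/3-\eta)k}u_k(t)\ge C^{-1}\lambda^{(2\alpha_*-2/3-\eta)k}
\ge C^{-1}\lambda^{\eta k},
\]
which tends to infinity as $t\to T-$.

Let $\tilde u$ be any solution with the same datum. By \cite[Theorem 4.2]{C}, whose
proof also covers $\nu=0$, a solution with nonnegative datum and force is
nonnegative and satisfies the energy inequality. So $\tilde u$ is locally bounded
in $l^2$. Put $z=\tilde u-u$. The terms that are cubic in $z$ telescope, and
$-z_{n+1}\le u_{n+1}$. Therefore
\[
\frac12\frac d{dt}\sum_{j\le n}z_j^2\le C\|u\|_1\|z\|_0^2-\lambda^{n+1}z_n^2z_{n+1}
\le C\|u\|_1\|z\|_0^2 .
\]
We integrate in time and let $n\to\infty$. Gronwall's inequality then gives $z=0$
on $[0,T)$.
\end{proof}

\end{document}
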